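# One exchange lemma for factorization posets: a short proof of the Mühle–Ripoll theorem, and a proof of their conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mühle and Ripoll proved that a finite factorization poset that is totally well-covered with respect to a compatible order is chain-connected, Hurwitz-connected and shellable. We deduce all three conclusions from one short exchange lemma, using only the definitions. We then use the braid relation to show that "totally well-covered" can be weakened to "chain-connected". This proves their conjectures and answers two of their questions.

## 1. Definitions and the theorem

Let $G$ be a group, generated as a monoid by a subset $A$ that is closed under conjugation. Write $x^y=y^{-1}xy$. Let $\ell(g)$ be the least number of factors from $A$ with product $g$; it is invariant under conjugation. A **word for $g$** always means a reduced factorization, that is, a tuple in $A^{\ell(g)}$ with product $g$.

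Write $x\le y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. This says that a word for $x$ followed by a word for $x^{-1}y$ is a word for $y$. The **factorization poset** of $g$ is $P_g=\{x:x\le g\}$. Its set of atoms $A_g$ consists of the first letters of the words for $g$.

The product $h$ of consecutive letters of a word for $g$ satisfies $h\le g$, because $xhy=h\,x^h\,y$. In particular, all letters of a word for $g$ lie in $A_g$. We use these two facts without comment.

**Fix $c\in G$ with finitely many words**, and put $n=\ell(c)$. For a word $w=(w_1,\dots,w_n)$ for $c$, let
$$w[k]=w_1\cdots w_k,\qquad C(w)=\{w[0],\dots,w[n]\}.$$
The map $w\mapsto C(w)$ is a bijection onto the maximal chains of $P_c$.

Two words are **neighbours at $k$** if their chains differ in rank $k$ and nowhere else. Joining neighbours by edges gives the **chain graph**. The **Hurwitz move** $\sigma_k$ replaces the letters $(a,b)$ in positions $k,k+1$ by $(b,a^b)$. It either fixes a word or sends it to a neighbour at $k$. The poset $P_c$ is:

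- **chain-connected** if the chain graph is connected, and **totally chain-connected** if all its intervals are chain-connected;
- **Hurwitz-connected** if the words for $c$ form one orbit under the moves $\sigma_k^{\pm1}$;
- **shellable** if the words can be listed so that, whenever $u$ is earlier than $w$, there are a word $v$ earlier than $w$ and an index $k$ with
$$C(u)\cap C(w)\subseteq C(v)\cap C(w)=C(w)\setminus\{w[k]\}.$$

Let $\prec$ be a linear order on $A_c$. For $1\ne g\le c$, let $m(g)$ be the least element of $A_g$. A **descent** of a word $w$ is an index $k$ with $w_k\succ w_{k+1}$. A word with no descent is **rising**.

- The order is **compatible** if every $h\le c$ of length two has exactly one rising word.
- $P_c$ is **totally well-covered** if, for every $g\le c$ and every $a\in A_g$ with $a\ne m(g)$, some $h$ of length two satisfies $a\le h\le g$ and $a\ne m(h)$.

These are the definitions of [MR], whose main theorem is the following.

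**Theorem 1** (Mühle–Ripoll [MR, Theorem 1.1]). *If $\prec$ is compatible and $P_c$ is totally well-covered with respect to $\prec$, then $P_c$ is chain-connected, Hurwitz-connected and shellable.*

## 2. Previous work and what is new

### The known proof

The only earlier proof of Theorem 1 that I know is the original one. It reaches the three conclusions by three separate arguments.

| Conclusion | Route in [MR] |
|---|---|
| Chain-connected | Induction on rank, splicing paths from upper intervals (Proposition 5.20). |
| Hurwitz-connected | Analysis of rank-two orbits (5.1, 5.4–5.6), then a local-to-global theorem (4.7, 1.2). |
| Shellable | A second induction on rank, giving an EL-labeling (5.10, 5.11, 5.16, 5.22, 5.23), then Björner's theorem that EL-labelings give shellings [Bj, Theorem 2.3]. |

### The new proof

Section 3 replaces these twelve statements and Björner's theorem by one lemma. The point is that the word $v$ required in the definition of a shelling can always be obtained from $w$ by a *single Hurwitz move*. The same move therefore proves all three conclusions. The proof needs no induction on rank, no analysis of orbits, no EL-labelings and no quoted result.

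Its elementary ingredients have precedents. Observations (1) and (2) below underlie [MR, Lemmas 5.11 and 5.10]; for (1), see also [ABW]. Taking the first stretch on which two chains differ is Björner's device [Bj]. The final comparison of letters also occurs in [MR, Proposition 5.22], which follows [BW].

### A stronger theorem

Mühle and Ripoll conjectured that "totally well-covered" can be replaced by "totally chain-connected" [MR, Conjecture 1.3]. They gave sharper forms as Conjectures 5.12, 5.24 and 6.7, and proved a special case (Theorem 6.8). Some connectivity hypothesis is necessary, by their Example 5.13.

The **natural labeling** gives a cover $x\lessdot y$ the label $x^{-1}y$. It is an **EL-labeling** if every interval has exactly one rising maximal chain and this chain is lexicographically first. In Section 4 we prove the following.

**Theorem 2.** *Let $\prec$ be compatible.*

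**(a)** *The components of the chain graph are exactly the Hurwitz orbits, and each contains exactly one rising word.*

**(b)** *The following are equivalent:*

- (i) *$P_c$ is chain-connected;*
- (ii) *$P_c$ is Hurwitz-connected;*
- (iii) *$P_c$ is totally chain-connected;*
- (iv) *the natural labeling is an EL-labeling;*
- (v) *$P_c$ is totally well-covered;*
- (vi) *$P_c$ is shellable.*

**(c)** *Suppose these conditions hold. If $g\le c$ and $a\prec b$ are consecutive elements of $A_g$, then some word for $g$ begins with $(b,a)$.*

Part (a) answers [MR, Question 5.14]. Part (b) proves Conjectures 1.3, 5.12 and 5.24, and answers Question 5.15 affirmatively. Part (c) proves Conjecture 6.7. Indeed, the "reduced cycle graph" of $P_g$ has an arrow $b\to a$ whenever $b\succ a$ and a word for $g$ begins with $(b,a)$, so by (c) it induces a linear order.

For reflection groups, Cainelli, Paolini and Zaccaria [CPZ] recently proved that compatibility implies (iv) for quasi-Coxeter elements of finite irreducible Coxeter groups. They argue type by type and use a computer for the exceptional types. This settled a conjecture of Williams, which Thomas had proved up to a finite check (see [CPZ]). Section 5 deduces their statement from Theorem 2.

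The earlier preprint [M14] asserts shellability from compatibility alone for complex reflection groups, and announces an extension to all generated groups. That extension is ruled out by [MR, Example 5.13], and we do not use the preprint.

## 3. Proof of Theorem 1

List words lexicographically with respect to $\prec$. From now on, "earlier" and "first" refer to this order. Since $\sigma_k$ puts $w_{k+1}$ in position $k$:

> **(1)** If $k$ is a descent of $w$, then $\sigma_kw$ is an earlier neighbour of $w$ at $k$.

For $h\le c$ of length two, the word beginning with $m(h)$ is rising. By compatibility no other word for $h$ is rising, so:

> **(2)** If $(a,b)$ is a word for $h\le c$ and $a\ne m(h)$, then $b\prec a$.

**Exchange Lemma.** *Assume the hypotheses of Theorem 1. If $u$ and $w$ are words for $c$ and $u$ is earlier than $w$, then $w$ has a descent $k$ with $u[k]\ne w[k]$.*

*Proof.* Let $i$ be the first position where $u$ and $w$ differ, and let $j>i$ be least with $u[j]=w[j]$. It suffices to find a descent $k$ with $i\le k<j$.

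Put $g_k=w_k\cdots w_j\le c$ for $i\le k\le j$. Since $g_i=u_i\cdots u_j$ and $u_i\prec w_i$, we have $w_i\ne m(g_i)$. On the other hand, $w_j=m(g_j)$. So some $k$ with $i\le k<j$ satisfies
$$w_k\ne m(g_k),\qquad w_{k+1}=m(g_{k+1}).$$
By well-coveredness, some word for $g_k$ begins with a pair $(w_k,b)$ such that $w_k\ne m(w_kb)$. Deleting its first letter shows that $b\in A_{g_{k+1}}$. With (2), this gives $w_{k+1}\preceq b\prec w_k$. ∎

*Proof of Theorem 1.* Given $u$ earlier than $w$, take $k$ from the lemma and put $v=\sigma_kw$. Then $w[k]\notin C(u)$. By (1), $v$ is earlier than $w$ and
$$C(u)\cap C(w)\subseteq C(w)\setminus\{w[k]\}=C(v)\cap C(w).$$
So the lexicographic order is a shelling.

We have also shown that every word except the first is sent to an earlier neighbour by a Hurwitz move. There are finitely many words, so repeating such moves takes any word to the first one. Hence $P_c$ is Hurwitz-connected and chain-connected. ∎

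The proof of Theorem 1 is complete, and nothing below is needed for it.

## 4. Proof of Theorem 2

We now assume only that $\prec$ is compatible. Observations (1) and (2) remain valid.

### Part (a)

The argument is the peak-removal form of Newman's diamond lemma [N, WB], with the braid relations supplying the diamonds. Links between the braid relation and ordered normal forms are also known for solutions of the Yang–Baxter equation; see [GI].

We first record a converse to (1).

> **(3)** If $v$ is an earlier neighbour of $w$ at $k$, then $k$ is a descent of $w$, and $v$ is equal to or a neighbour of $\sigma_kw$.

Indeed, $v_kv_{k+1}=w_kw_{k+1}$ and $v_k\prec w_k$, so (2) gives the descent. The chains of $v$ and $\sigma_kw$ both agree with $C(w)$ outside rank $k$.

Suppose two distinct rising words lie in one component of the chain graph. Among the paths joining them without repeated vertices, choose one whose lexicographically latest vertex $w$ is as early as possible.

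By (3), a rising word has no earlier neighbour, so $w$ is not an endpoint. Its two neighbours on the path are earlier neighbours at indices $i\le j$, say. By (3), both $i$ and $j$ are descents of $w$. We claim that $\sigma_iw$ and $\sigma_jw$ can be joined using only words earlier than $w$.

- If $j=i$, this follows from (1).
- If $j\ge i+2$, the two moves affect disjoint positions. By (1), $\sigma_i\sigma_jw=\sigma_j\sigma_iw$ is an earlier neighbour of both words.
- If $j=i+1$, let $a\succ b\succ d$ be the letters of $w$ in positions $i,i+1,i+2$. Leaving the other positions fixed, go from $\sigma_iw$ to $\sigma_{i+1}w$ through
$$(b,a^b,d),\quad (b,d,a^{bd}),\quad (d,b^d,a^{bd}),\quad (d,a^d,b^d),\quad (a,d,b^d).$$
The four steps are $\sigma_{i+1}$, $\sigma_i$, $\sigma_{i+1}^{-1}$, $\sigma_i^{-1}$, so consecutive words are equal or neighbours. All five triples are earlier than $(a,b,d)$: the first four begin with $b$ or $d$, and the last begins with $(a,d)$.

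By the claim and (3), we can replace $w$ on the path by a detour through earlier words. After erasing loops, we have a path all of whose vertices are earlier than $w$. This contradicts the choice of path.

Thus each component contains at most one rising word. Each component is a union of Hurwitz orbits, and the first word of each orbit is rising by (1). This proves (a). ∎

### Rotating the order

Let $t$ be the least element of $A_c$. Make it the greatest, keeping the order of the other elements. The new order is again compatible. This is [MR, Lemma 5.9], and we include a proof.

Let $h\le c$ have length two. Only the words for $h$ that contain $t$ exactly once can change between rising and non-rising. If $t\notin A_h$ or $h=t^2$, there are no such words. Otherwise there are exactly two, $(t,t^{-1}h)$ and $(ht^{-1},t)$. The first stops being rising and the second becomes rising, so $h$ still has exactly one rising word.

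By repeating this **rotation**, we can make any chosen element of $A_c$ the least.

### Part (b)

The equivalence of (i) and (ii) follows from (a). For the rest, note two facts. First, the restriction of $\prec$ to $A_g$ is compatible for each $g\le c$, so (a) applies to $P_g$. Second, the maximal chains of an interval $[x,y]$ of $P_c$ are the left translates by $x$ of those of $P_g$, where $g=x^{-1}y\le c$, and translation preserves labels. So (iii) and (iv) need only be checked on the posets $P_g$ with $g\le c$.

**(i) ⇒ (iii).** Let $a\in A_c$, and rotate the order so that $a$ is least. For this order, prepending $a$ sends the rising words for $a^{-1}c$ injectively to rising words for $c$. By (i) and (a), $c$ has only one rising word. Hence $a^{-1}c$ has at most one, and $P_{a^{-1}c}$ is chain-connected by (a).

Iterating, $P_g$ is chain-connected whenever $g$ is the product of a final segment of a word for $c$. Every $g\le c$ has this form, since $c=gy$ can be rewritten as $c=(gyg^{-1})g$.

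**(iii) ⇒ (iv).** By (a), each $g\le c$ has exactly one rising word. By (1), the first word for $g$ is rising.

**(iv) ⇒ (v).** Let $g\le c$, and let $a\in A_g$ with $a\ne m(g)$. Let $(a,b,\dots)$ be the first among the words for $g$ that begin with $a$. By (1), it has no descent $k\ge2$. It is not the first word for $g$, so by (iv) it is not rising. Thus $b\prec a$, and $h=ab$ satisfies $a\le h\le g$ and $a\ne m(h)$.

**(v) ⇒ (vi).** This is part of Theorem 1.

**(vi) ⇒ (i).** In any shelling, each word after the initial one has a neighbour listed before it. ∎

### Part (c)

Rotate the order so that $a$ is least in $A_c$. Then $a$ and $b$ are the two least elements of $A_g$. Condition (i) does not depend on the order, so (iv) holds for the rotated order too. The proof of (iv) ⇒ (v) gives a word for $g$ that begins with $b$ followed by a smaller letter. That letter can only be $a$. ∎

## 5. Reflection groups

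An element of a finite Coxeter group is *quasi-Coxeter* if it has a reduced factorization into reflections that generate the group.

**Corollary 3.** *Let $c$ be either a quasi-Coxeter element of a finite Coxeter group, or a Coxeter element of a finite irreducible well-generated complex reflection group. Let $A$ be the set of reflections. Then every compatible order makes the natural labeling of $P_c$ an EL-labeling.*

*Proof.* The Hurwitz action is transitive on the reduced reflection factorizations of $c$, by [BGRW, Theorem 1.1] in the first case and [Be, Proposition 7.6] in the second. Apply (ii) ⇒ (iv) of Theorem 2(b). ∎

The square of a reflection is a reflection or the identity, so adjacent letters of a word are distinct here. The weak and strict conventions for "rising" therefore agree.

The first case of the corollary is the result of [CPZ] described in Section 2. The second is Mühle's conjecture [M15, Conjecture 4.4], in the form stated in [CPZ, Section 2]. Our deduction uses no classification, although the cited transitivity theorems do in part.

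## References

- **[ABW]** C. A. Athanasiadis, T. Brady, C. Watt, *Shellability of noncrossing partition lattices*, Proc. Amer. Math. Soc. 135 (2007), 939–949.
- **[BGRW]** B. Baumeister, T. Gobet, K. Roberts, P. Wegener, *On the Hurwitz action in finite Coxeter groups*, J. Group Theory 20 (2017), 103–131.
- **[Be]** D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. 181 (2015), 809–904.
- **[Bj]** A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980), 159–183.
- **[BW]** A. Björner, M. L. Wachs, *On lexicographically shellable posets*, Trans. Amer. Math. Soc. 277 (1983), 323–341.
- **[CPZ]** E. Cainelli, G. Paolini, R. Zaccaria, *Noncrossing combinatorics of quasi-Coxeter elements*, arXiv:2610.11728.
- **[GI]** T. Gateva-Ivanova, *A combinatorial approach to the set-theoretic solutions of the Yang–Baxter equation*, arXiv:math/0404461.
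- **[M14]** H. Mühle, *On reflection orders compatible with a Coxeter element*, arXiv:1405.3522.
- **[M15]** H. Mühle, *EL-shellability and noncrossing partitions associated with well-generated complex reflection groups*, European J. Combin. 43 (2015), 249–278.
- **[MR]** H. Mühle, V. Ripoll, *Connectivity properties of factorization posets in generated groups*, Order 37 (2020), 115–149; arXiv:1710.02063.
- **[N]** M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.
- **[WB]** F. Winkler, B. Buchberger, *A criterion for eliminating unnecessary reductions in the Knuth–Bendix algorithm*, Colloq. Math. Soc. János Bolyai 42 (1986), 849–869.
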